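\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\,\mathrm{d}}

\title[Inversion from half of the moments]{Normal operators for momentum ray transforms:\\ inversion from half of the moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_m^k$ be the ray transform with the weight $t^k$ of rank $m$ symmetric tensor fields on $\R^n$, and let $N_m^k=(I_m^k)^*I_m^k$. Jathar, Kar, Krishnan and Sharafutdinov recover a field $f$ from $N_m^0f,\dots,N_m^mf$. For $n\ge3$, we give an explicit formula that recovers $f$, up to finitely many functions of the radius, from $N_m^mf,N_m^{m-2}f,\dots$ alone. The kernel of these data is described exactly in terms of Killing tensor fields. For all $n\ge2$, all $m$ and every open set $U$, we then find all sets of moments that determine the fields compactly supported in $U$, and invert each of them.
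\end{abstract}

\maketitle

\section{Introduction}

We write an oriented line in $\R^n$ as $\{x+t\xi:t\in\R\}$, where $|\xi|=1$ and $\langle x,\xi\rangle=0$. The momentum ray transforms of a Schwartz class symmetric $m$-tensor field $f$ are
\[
I_m^kf(x,\xi)=\int_{-\infty}^\infty t^k\langle f(x+t\xi),\xi^m\rangle\D t\qquad(k=0,1,2,\dots).
\]
The ordinary ray transform $I_m^0$ annihilates potential fields. Sharafutdinov showed that $I_m^0f,\dots,I_m^mf$ together determine $f$ \cite[Theorem 2.17.2]{Sh}. A reconstruction algorithm and a description of the range are given in \cite{KMSS1,KMSS2}.

For the normal operators $N_m^k=(I_m^k)^*I_m^k$, Jathar, Kar, Krishnan and Sharafutdinov \cite[Theorem 3.1]{JKKS1} proved that
\begin{equation}\label{1.1}
f=(-\Delta)^{1/2}\sum_{k=0}^mD_{m,n}^k(N_m^kf)
\end{equation}
with explicit differential operators $D_{m,n}^k$. In \cite{JKKS2} they apply a generalized Saint Venant operator to $f$ and recover the result from $N_m^0f,\dots,N_m^rf$, $r\le m$. The kernel of such an initial segment of moments is studied in \cite{MS,KMS}, and unique continuation in \cite{AKS,IKS}. In \cite{BKS,SS} the highest moment determines the lower ones. There, however, the point $x$ is allowed to move along the line, so the data are again equivalent to an initial segment. We know of no earlier treatment of general sets of moments.

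We show that about half of the data in \eqref{1.1} is almost redundant when $n\ge3$. Theorem \ref{T1} gives an explicit formula that recovers all but finitely many spherical harmonic components of $f$ from the $\lfloor m/2\rfloor+1$ fields
\begin{equation}\label{1.2}
N_m^mf,\quad N_m^{m-2}f,\quad N_m^{m-4}f,\quad\dots
\end{equation}
The other fields in \eqref{1.1} are needed only through finitely many functions of one variable. They are not needed at all if $f$ is known to vanish near a half-line issuing from the origin. Theorem \ref{T2} identifies the kernel of \eqref{1.2}. For odd $m$, it consists of the fields that coincide with some Killing tensor field on each sphere centered at the origin.

Theorem \ref{T3} settles the uniqueness question in general. For all $n\ge2$, $m\ge0$ and every open $U\subset\R^n$, it lists the sets $K$ such that $(N_m^kf)_{k\in K}$ determines $f\in C_0^\infty(U;S^m)$. The least possible number of moments is $\lfloor m/2\rfloor+1$ if $n\ge3$ and $U$ contains no sphere centered at the origin. It is $m+1$ in all other cases. Section \ref{S9} gives a reconstruction for every determining set.

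Unlike \eqref{1.1}, our formulas involve an expansion in the angular variables, as in Cormack's method \cite{C}. We do not prove stability estimates.

\section{Basic definitions}

\subsection{Tensor fields}
Our notation is that of \cite{Sh,JKKS1}. Let $S^m$ be the space of complex symmetric $m$-tensors on $\R^n$, with $S^m=0$ for $m<0$. We identify a tensor field $f$ with the polynomial $f(x,\xi)=\langle f(x),\xi^m\rangle$ in $\xi$. Symmetric multiplication by the Kronecker tensor, symmetric multiplication by $x$, and the inner derivative become
\[
if=|\xi|^2f,\qquad i_xf=\langle x,\xi\rangle f,\qquad df=\langle\xi,\partial_x\rangle f.
\]
Their formal adjoints for the product $(f,h)=\int f^{i_1\dots i_m}\overline{h_{i_1\dots i_m}}\D x$ are the trace $j$, the contraction $j_x$ with $x$, and $-\dv$. The operator $i$ commutes with $i_x$ and $d$, and
\begin{equation}\label{2.1}
d\,i_x=i_xd+i,\qquad i_x^ld^l=\prod_{p=0}^{l-1}(i_xd-p\,i).
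\end{equation}
If $|\xi|=1$ and $x\perp\xi$, then $i,i_x,d$ act on the function $t\mapsto f(x+t\xi,\xi)$ as $1,t,\partial_t$. A field $w$ with $dw=0$ is a {\it Killing tensor field}.

We write $e_\pm=\max(\pm e,0)$. All congruences are modulo $2$. The word {\it sphere} always means a sphere of positive radius centered at the origin.

\subsection{The Fourier transform and normal operators}
We put
\[
\widehat f(y)=(2\pi)^{-n/2}\int e^{-\mathbf i\langle y,x\rangle}f(x)\D x,
\]
where $\mathbf i$ is the imaginary unit, and write $r=|y|$, $\rho=r^2$.

A square integrable field has {\it finite type} if there is a number $D$ such that its coordinates are polynomials of degree at most $D$ on almost every sphere. For a continuous field this then holds on every sphere. The Fourier transform preserves the decomposition of $L^2(\R^n)$ by the degree of spherical harmonics \cite[Chapter IV]{SW}. Hence $f$ has finite type if and only if $\widehat f$ has, with the same $D$.

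The space of lines carries the measure $\mathrm dx\D\xi$, where $\xi\in\Sn$ and $x\in\xi^\perp$. For $f\in\mathcal S(\R^n;S^m)$, the field $N_m^kf$ is smooth and of polynomial growth, and
\[
(N_m^kf,h)=(I_m^kf,I_m^kh)\qquad\big(h\in\mathcal S(\R^n;S^m)\big).
\]

Let $V$ be the manifold of orthonormal pairs $(\omega,\eta)$ in $\R^n$, with the invariant probability measure. The product in $L^2(V)$ is denoted by $(\cdot,\cdot)_V$.

\subsection{Harmonic components}\label{S2.3}
Let $n\ge3$. Denote by $\mathcal H_{a,b}$ the space of rank $b$ fields $H(y,\xi)$ whose coordinates are homogeneous harmonic polynomials of degree $a$ and which satisfy
\[
jH=0,\qquad j_yH=0,\qquad\dv H=0.
\]
For $b=0$ these are the solid spherical harmonics. Since $j_yH=0$, the field $H$ is determined by its restriction to $V$. Choose a basis of each $\mathcal H_{a,b}$, $0\le b\le m$, orthonormal in $L^2(V)$, and let $\mathcal B$ be the union of these bases. With $H\in\mathcal B\cap\mathcal H_{a,b}$ we always associate the numbers
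\[
L=a-b,\qquad M=m-b,\qquad\nu=n+2b-3.
\]
We will see that $L\ge0$ and $d^{L+1}H=0$.

Let $\mathcal P_H\subset L^2(\Sn\times\Sn)$ be spanned by the fields $i^\gamma i_y^\beta d^\alpha H$ with $\alpha+\beta+2\gamma=M$. For $g\in C^\infty(\R^n\setminus\{0\};S^m)$, define $g_H$ by projecting $g(r\,\cdot,\cdot)$ orthogonally onto $\mathcal P_H$ for each $r>0$. Thus
\begin{equation}\label{2.2}
g_H=\sum_{\substack{\alpha+\beta+2\gamma=M\\ \alpha\le L}}\phi_{\alpha,\beta}(|y|^2)\,i^\gamma i_y^\beta d^\alpha H
\end{equation}
with smooth functions $\phi_{\alpha,\beta}$ on $(0,\infty)$. By Lemma \ref{L5.2} below, $g=\sum_{H\in\mathcal B}g_H$. The series converges in $L^2$ on every spherical shell, and in $L^2(\R^n)$ if $g$ is square integrable.

\section{The inversion formula and the uniqueness theorems}

Let $n\ge3$ and fix $H\in\mathcal B$. For $0\le2l\le p\le L$, put
\begin{equation}\label{3.1}
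\kappa_{p,p-2l}=\frac{p!\,(L-p+2l)!}{2^l\,l!\,(p-2l)!\,(L-p)!}\prod_{t=1}^l\frac1{\nu+2p-2t},
\end{equation}
and let $\kappa_{p,s}=0$ for all other pairs $(p,s)$. Put $\lambda_0=1$ and $\lambda_p=\theta_1\cdots\theta_p$, where
\begin{equation}\label{3.2}
\theta_1=\frac{L(L+\nu+1)}{\nu+2},\qquad
\theta_p=\frac{p(p+\nu-1)(L-p+1)(L+p+\nu)}{(\nu+2p-2)(\nu+2p)}\quad(p\ge2).
\end{equation}
Then $\lambda_p>0$ for $0\le p\le L$. Finally, let
\[
c_n=2\pi|\Sn|\,|{\mathbb S}^{n-2}|,\qquad J_k=\{s:0\le s\le\min(L,M+k),\ s\equiv M+k\}.
\]

Let $0\le k\le\min(m,M+1)$. The data enter through the following functions of $\rho=r^2$, defined for $q\in J_k$:
\begin{equation}\label{3.3}
W_{q,k}=\frac{\min(k,q)!}{k!}\,r^{n-2}\int_{\Sn}\Big\langle\big(j_y^{(k-q)_+}(-\dv)^{(q-k)_+}j^{\frac{M-|k-q|}2}\,\widehat{N_m^kf}\big)(r\omega),H(r\omega)\Big\rangle\D\omega.
\end{equation}
The exponent of $j$ is a nonnegative integer, because $k-q\equiv M$ and $-M\le k-q\le M+1$. The field $\widehat{N_m^kf}$ is smooth off the origin by Proposition \ref{P4.1}. For $0\le s\le L$, put
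\begin{align}
A_{s,k}&=\frac1{c_n}\sum_{p,q\in J_k}\frac{\kappa_{p,s}\kappa_{p,q}}{\lambda_p}\,r^{s+q+3-n-2a}\sum_{0\le2l\le q}\frac{q!}{l!\,(q-2l)!}\,\partial_\rho^lW_{q-2l,k},\label{3.4}\\
\Psi_{s,k}&=\sum_{0\le2l\le k}\frac{(-1)^l}{l!\,(k-2l)!}\,\partial_\rho^lA_{s,k-2l}.\label{3.5}
\end{align}
Note that $\Psi_{s,k}$ depends only on $N_m^kf,N_m^{k-2}f,\dots$

For $0\le s,k\le M+1$ with $s+k\equiv M$, define the rank $m$ polynomial field
\begin{equation}\label{3.6}
B_{s,k}=\mu!\;i_y^{k-\mu}\Big(\prod_{\mu'}\frac{i_yd-\mu'\,i}{\mu-\mu'}\Big)d^{s-\mu}H,\qquad\mu=\min(s,k).
\end{equation}
The product is over the integers $\mu'\ne\mu$ with $\mu'\equiv\mu$ and $0\le\mu'\le M+1-|s-k|$.

\begin{theorem}\label{T1}
Let $n\ge3$, $m\ge0$ and $f\in\mathcal S(\R^n;S^m)$, so that $\widehat f=\sum_{H\in\mathcal B}\widehat f_H$. For every $H$ with $a\ge2\lceil m/2\rceil$, the component $\widehat f_H$ is recovered from the data \eqref{1.2} by the formula
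\begin{equation}\label{3.7}
\widehat f_H=\sum_{\substack{0\le k\le M+1\\ k\equiv m}}\ \sum_{\substack{0\le s\le M+1\\ s\equiv b}}\Psi_{s,k}(|y|^2)\,B_{s,k}.
\end{equation}
The finitely many remaining components are given by
\begin{equation}\label{3.8}
\widehat f_H=\sum_{\substack{\alpha+\beta+2\gamma=M\\ \alpha\le L}}\ \sum_{l=0}^{\min(\alpha,\beta)}\frac{(-1)^l}{l!}\,\Psi_{\alpha-l,\beta-l}(|y|^2)\,i^\gamma i_y^\beta d^\alpha H.
\end{equation}
\end{theorem}

Thus $N_m^{m-1}f,N_m^{m-3}f,\dots$ occur only in \eqref{3.8}, through finitely many of the functions \eqref{3.3}.

Suppose that $f$ is known to vanish on a nonempty relatively open subset of each sphere. Then \eqref{3.7} alone recovers $f$. Indeed, let $f^+$ be the inverse Fourier transform of the sum of the components \eqref{3.7}. The field $f-f^+$ has finite type. On almost every sphere, it is therefore the unique polynomial field that equals $-f^+$ on the given subset.

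For a vector field, \eqref{3.7} involves $N_1^1f$ only. For $a\ge2$ it reads
\[
\widehat f_H=A_{0,1}\,i_yH+A_{2,1}\,dH\quad(b=0),\qquad
\widehat f_H=\frac{(n+1)\,r^{5-n-2a}}{c_n(a-1)(a+n-1)}\,W_{1,1}\,H\quad(b=1).
\]

\begin{theorem}\label{T2}
Let $n\ge3$. For $f\in\mathcal S(\R^n;S^m)$, the following are equivalent.
\begin{enumerate}
\item $N_m^kf=0$ for all $k\equiv m$ with $0\le k\le m$.
\item $N_m^kf=0$ for all $k\equiv m$ with $k\ge0$.
\item For every $r>0$ there is a Killing tensor field $w_r$ on $\R^n$ such that, at the points of the sphere $|x|=r$, we have $f=w_r$ if $m$ is odd and $f=i_xw_r$ if $m$ is even.
\end{enumerate}
\end{theorem}

In particular, the kernel of $N_1^1$ consists of the Schwartz fields $\Omega(|x|)x+c(|x|)$ with skew-symmetric matrices $\Omega$. After the Fourier transform, this case is the classical infinitesimal rigidity of the sphere.

The bound on $a$ in Theorem \ref{T1} is sharp for $m\ge1$. Take $a=2\lceil m/2\rceil-1$, $H\in\mathcal H_{a,0}$ and $\chi\in C_0^\infty(0,\infty)$. The tensor $d^aH$ is constant, so for $\widehat f=\chi(|y|^2)\,i_y^{m-a}d^aH$ the data \eqref{1.2} vanish by Proposition \ref{P4.1}.

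Now let $K$ be an arbitrary set of nonnegative integers. Put $N_m^K=(N_m^k)_{k\in K}$ and $K_p=\{k\in K:k\ge p\}$. Consider the following conditions.
\begin{enumerate}
\item[(A)] $K$ contains at least $\lfloor m/2\rfloor+1$ even and at least $\lceil m/2\rceil$ odd numbers.
\item[(B)] $|K|\ge m+1$.
\item[(C)] $p+2|K_p|>m$ for $0\le p\le m$.
\end{enumerate}
Condition (C) means that $K$ contains numbers $k_0>k_1>\dots>k_{\lfloor m/2\rfloor}$ with $k_l\ge m-2l$.

\begin{theorem}\label{T3}
Let $n\ge2$ and $m\ge0$. The operator $N_m^K$ is injective on $\mathcal S(\R^n;S^m)$ if and only if {\rm(A)} holds. For a nonempty open set $U\subset\R^n$, the necessary and sufficient condition for injectivity on $C_0^\infty(U;S^m)$ is
\begin{itemize}
\item {\rm(A)}, if $U$ contains a sphere centered at the origin;
\item {\rm(B)}, if $U$ contains no such sphere and $n=2$;
\item {\rm(C)}, if $U$ contains no such sphere and $n\ge3$.
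\end{itemize}
\end{theorem}

The proofs go as follows. Section 4 expresses $\widehat{N_m^kf}$ through the $k$th derivatives of $\widehat f$ along lines tangent to spheres. Section 5 separates the variables. In Section 6 the problem is reduced to an algebraic system for the coefficients in \eqref{2.2}. This system is a family of polynomial interpolation problems, and the moments of one parity supply exactly the required number of nodes. It is solved in Section 7, where Theorems \ref{T1} and \ref{T2} are proved. Sections 8 and 9 treat arbitrary sets $K$.

\section{Normal operator}

For $g\in C^\infty(\R^n\setminus\{0\};S^m)$, $y\ne0$ and a unit vector $\eta\perp y$, put
\[
R_kg(y,\eta)=(d^kg)(y,\eta)=\partial_t^k\,g(y+t\eta,\eta)\big|_{t=0}.
\]
For fields of any rank,
\begin{equation}\label{4.1}
R_k\,i=R_k,\qquad R_k\,d=R_{k+1},\qquad R_k\,i_y=kR_{k-1}.
\end{equation}
For functions of $(y,\eta)$ we write $(\varphi,\psi)_r=\big(\varphi(r\,\cdot,\cdot),\psi(r\,\cdot,\cdot)\big)_V$.

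\begin{proposition}\label{P4.1}
Let $n\ge2$, $k\ge0$, $f\in\mathcal S(\R^n;S^m)$ and $g=\widehat f$. For $g'\in\mathcal S(\R^n;S^m)$,
\begin{equation}\label{4.2}
\big(\widehat{N_m^kf},g'\big)=c_n\int_0^\infty(R_kg,R_kg')_r\,r^{n-2}\D r.
\end{equation}
On $\R^n\setminus\{0\}$,
\begin{equation}\label{4.3}
\widehat{N_m^kf}=2\pi(-\dv)^k\Big(|y|^{-1}\int_{\Sn\cap y^\perp}R_kg(y,\eta)\,\eta^{m+k}\D\eta\Big).
\end{equation}
The equations $N_m^kf=0$, $I_m^kf=0$ and $R_kg=0$ are equivalent.
\end{proposition}

\begin{proof}
As in \cite{KMSS1}, the unitary Fourier transform of $I_m^kf(\cdot,\eta)$ on $\eta^\perp$ equals
\[
(2\pi)^{-(n-1)/2}\int_{\R^n}e^{-\mathbf i\langle y,x\rangle}\langle x,\eta\rangle^kf(x,\eta)\D x=(2\pi)^{1/2}\,\mathbf i^kR_kg(y,\eta).
\]
Plancherel's theorem and polar coordinates on $\eta^\perp$ give \eqref{4.2}. The right-hand side of \eqref{4.2} equals
\[
2\pi\int_{\R^n}|y|^{-1}\int_{\Sn\cap y^\perp}R_kg\;\overline{\langle d^kg',\eta^{m+k}\rangle}\D\eta\D y.
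\]
For $g'\in C_0^\infty(\R^n\setminus\{0\};S^m)$, integration by parts gives \eqref{4.3}. The last statement follows from \eqref{4.2}, since for $g'=g$ both sides equal $\|I_m^kf\|^2$.
\end{proof}

\section{Separation of variables}

In Sections 5--7 we assume $n\ge3$. The decomposition used here belongs to the classical theory of pluriharmonic polynomials \cite{KV}. The first proof uses the splitting of the geodesic vector field into raising and lowering parts, an idea of Guillemin and Kazhdan \cite{GK}. We include the proofs because we need the constants.

For $H\in\mathcal B$, put $v_s=d^sH$ and define the functions $u_p=\sum_s\kappa_{p,s}v_s$ on $V$. We mark by a prime the objects associated with a second element $H'\in\mathcal B$.

\begin{lemma}\label{L5.1}
We have $L\ge0$, and $v_s=0$ for $s>L$. For $0\le p\le L$ and $0\le p'\le L'$,
\[
(u_p,u'_{p'})_V=\begin{cases}\lambda_p&\text{if }H=H'\text{ and }p=p',\\0&\text{otherwise.}\end{cases}
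\]
In particular, $v_0,\dots,v_L$ are linearly independent on $V$.
\end{lemma}

\begin{proof}
Let $Y=\langle y,\partial_\xi\rangle$. The conditions defining $\mathcal H_{a,b}$ say that $H$ is annihilated by $\Delta_y$, $\Delta_\xi$, $Y$ and $\langle\partial_y,\partial_\xi\rangle$. We have
\begin{gather*}
[Y,d]=\langle y,\partial_y\rangle-\langle\xi,\partial_\xi\rangle,\qquad[\Delta_\xi,d]=2\langle\partial_y,\partial_\xi\rangle,\\
[\langle\partial_y,\partial_\xi\rangle,d]=\Delta_y,\qquad[\Delta_y,d]=0.
\end{gather*}
Induction on $s$ gives
\begin{equation}\label{5.1}
Yv_s=s(L-s+1)v_{s-1},\qquad\Delta_\xi v_s=0.
\end{equation}
If $s$ is the largest index with $v_s\ne0$, then $0=Yv_{s+1}=(s+1)(L-s)v_s$. Hence $s=L$.

Fix $\omega\in\Sn$. The Laplacian on $\omega^\perp$ is $\Delta'=\Delta_\xi-Y^2$, so that
\[
\Delta'v_s=-s(s-1)(L-s+1)(L-s+2)v_{s-2}.
\]
Since $v_{p-2l}$ has degree $b+p-2l$ in $\eta\in\omega^\perp$,
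\[
\Delta'\big(|\eta|^{2l}v_{p-2l}\big)=|\eta|^{2l}\Delta'v_{p-2l}+2l(\nu+2p-2l)|\eta|^{2l-2}v_{p-2l}.
\]
These two formulas and \eqref{3.1} show that $\sum_l\kappa_{p,p-2l}|\eta|^{2l}v_{p-2l}$ is harmonic on $\omega^\perp$. Thus $u_p(\omega,\cdot)$ is a spherical harmonic of degree $b+p$, and
\begin{equation}\label{5.2}
(u_p,u'_{p'})_V=0\quad\text{if }b+p\ne b'+p'.
\end{equation}

The rotations $(\omega,\eta)\mapsto(\omega\cos t+\eta\sin t,\ \eta\cos t-\omega\sin t)$ preserve the measure on $V$. Their generator $X=d-Y$ is therefore skew-symmetric. By \eqref{5.1},
\[
Xv_s=v_{s+1}-s(L-s+1)v_{s-1}.
\]
Compare the coefficients of $v_{p+1}$ and $v_{p-1}$, keeping in mind that $\kappa_{p,p}=1$ and $u_{-1}=u_{L+1}=0$. We get
\[
Xu_p=u_{p+1}-\big[p(L-p+1)+\kappa_{p+1,p-1}-\kappa_{p,p-2}\big]u_{p-1}+\cdots,
\]
where the dots stand for a combination of $u_{p-3},u_{p-5},\dots$ For $p\ge1$ the bracket equals
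\[
p(L-p+1)\Big[1+\frac{(p+1)(L-p)}{2(\nu+2p)}-\frac{(p-1)(L-p+2)}{2(\nu+2p-2)}\Big]=\theta_p,
\]
the last fraction being absent for $p=1$.

Let $b+p=b'+p'$. By symmetry we may assume $p\ge p'$. If $p\ge1$, then \eqref{5.2} gives
\[
(u_p,u'_{p'})_V=(Xu_{p-1},u'_{p'})_V=-(u_{p-1},Xu'_{p'})_V=\theta'_{p'}(u_{p-1},u'_{p'-1})_V,
\]
where the last expression is zero for $p'=0$. Iterating, we obtain zero if $p>p'$, and $\lambda'_p(H,H')_V$ if $p=p'$.

In the latter case $b=b'$. The same calculation gives
\[
(XH,XH')_V=\theta_1(H,H')_V=\theta_1'(H,H')_V,
\]
also when $L$ or $L'$ is zero. The number $\theta_1$ is strictly increasing in $L$, so $(H,H')_V=0$ for $a\ne a'$. For $a=a'$ we use the orthonormality of the chosen basis.
\end{proof}

\begin{lemma}\label{L5.2}
The spaces $\mathcal P_H$, $H\in\mathcal B$, are mutually orthogonal. Their sum contains the restriction to $\Sn$ of every polynomial field of rank $m$, and hence is dense in $L^2(\Sn;S^m)$.
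\end{lemma}

\begin{proof}
Write a unit vector $\xi$ as $\eta\cos\vartheta+\omega\sin\vartheta$ with $(\omega,\eta)\in V$ and $|\vartheta|\le\pi/2$. Fix $\vartheta$. By Taylor's formula in $\xi$ and \eqref{5.1}, an element of $\mathcal P_H$ is then a linear combination of the functions $v_s(\omega,\eta)$. Orthogonality follows from Lemma \ref{L5.1} by integration with the weight $\cos^{n-2}\vartheta$.

Equip polynomials in $(y,\xi)$ with the Fischer product $P(\partial)\overline Q|_0$. The adjoints of $|y|^2,i,i_y,d$ are $\Delta_y,\Delta_\xi,\langle\partial_y,\partial_\xi\rangle,Y$. Therefore every polynomial of bidegree $(a,b)$ has the form
\[
H+|y|^2Q_1+iQ_2+i_yQ_3+dQ_4,\qquad H\in\mathcal H_{a,b}.
\]
Here $Q_1,\dots,Q_4$ have bidegrees $(a-2,b)$, $(a,b-2)$, $(a-1,b-1)$, $(a+1,b-1)$. Use induction on $a+2b$, and move $d$ to the right by means of $[d,|y|^2]=2i_y$ and $[d,i_y]=i$. This shows that every polynomial is a sum of terms $|y|^{2p}i^\gamma i_y^\beta d^\alpha H$.
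\end{proof}

\section{Reduction to an algebraic system}

Fix $H\in\mathcal B$ and a representation \eqref{2.2} of $g_H$. Let $\phi_{\alpha,\beta}=0$ for the pairs not occurring there, and put
\begin{equation}\label{6.1}
\psi_{s,k}=\sum_{l\ge0}\frac1{l!}\,\phi_{s-l,k-l}\qquad(0\le s\le L,\ k\ge0).
\end{equation}
Then $\psi_{s,k}=0$ unless $|s-k|\le M$ and $s+k\equiv M$. Let $y\ne0$ and let $\eta\perp y$ be a unit vector. Since $v_\alpha(y+t\eta,\eta)=\sum_lt^lv_{\alpha+l}(y,\eta)/l!$, we have
\begin{equation}\label{6.2}
g_H(y+t\eta,\eta)=\sum_{s=0}^L\sum_{k\ge0}\psi_{s,k}(\rho+t^2)\,t^k\,v_s(y,\eta).
\end{equation}
Differentiation at $t=0$ gives
\begin{equation}\label{6.3}
R_kg_H=\sum_{s=0}^L\widetilde A_{s,k}\,v_s,\qquad\widetilde A_{s,k}=k!\sum_{0\le2l\le k}\frac1{l!}\,\partial_\rho^l\psi_{s,k-2l},
\end{equation}
where $\widetilde A_{s,k}=0$ for $s\notin J_k$. We will repeatedly use the identity
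\begin{equation}\label{6.4}
\sum_{l+l'=p}\frac{(-1)^l}{l!\,l'!}=0\qquad(p\ge1).
\end{equation}
It inverts the second formula in \eqref{6.3}:
\begin{equation}\label{6.5}
\psi_{s,k}=\sum_{0\le2l\le k}\frac{(-1)^l}{l!\,(k-2l)!}\,\partial_\rho^l\widetilde A_{s,k-2l}.
\end{equation}

\begin{lemma}\label{L6.1}
We have $(R_kg,v_s)_r=(R_kg_H,v_s)_r$ for all $k$, $s$ and $r$. In particular, if $R_kg=0$, then $R_kg_H=0$ and $\widetilde A_{s,k}=0$ for $0\le s\le L$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(0,\infty)$. Integrating by parts as in \eqref{4.3}, we see that the functional
\[
g\mapsto\int\chi(r)(R_kg,v_s)_r\D r
\]
is the pairing with a field in $C_0^\infty(\R^n\setminus\{0\};S^m)$. Hence it can be applied to $g=\sum g_{H'}$ term by term. The terms with $H'\ne H$ vanish by \eqref{6.3} and Lemma \ref{L5.1}. The second statement follows from \eqref{6.3} and the independence of $v_0,\dots,v_L$.
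\end{proof}

\begin{proposition}\label{P6.2}
Let $f\in\mathcal S(\R^n;S^m)$ and $g=\widehat f$. Then
\begin{equation}\label{6.6}
\psi_{s,k}=\Psi_{s,k}\qquad\big(0\le s\le L,\ 0\le k\le\min(m,M+1)\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{3.5} and \eqref{6.5}, it suffices to show that $\widetilde A_{s,k}=A_{s,k}$. For $q\in J_k$, the operator
\[
\Theta_q=\frac{\min(k,q)!}{k!}\;i^{\frac{M-|k-q|}2}\,i_y^{(k-q)_+}d^{(q-k)_+}
\]
takes fields of rank $b$ to fields of rank $m$. By \eqref{4.1}, $R_k\Theta_q=R_q$.

Let $\chi\in C_0^\infty(0,\infty)$ be a real function of $\rho$. By \eqref{3.3},
\begin{equation}\label{6.7}
\big(\widehat{N_m^kf},\Theta_q(\chi H)\big)=\frac12\int_0^\infty\chi\,W_{q,k}\D\rho.
\end{equation}
The equality $(\chi H)(y+t\eta,\eta)=\chi(\rho+t^2)\sum_st^sv_s/s!$ gives
\[
R_q(\chi H)=\sum_{0\le2l\le q}\frac{q!}{l!\,(q-2l)!}\,\chi^{(l)}v_{q-2l}.
\]
By \eqref{6.4}, the test field
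\[
g'=\sum_{0\le2l\le q}\frac{(-1)^lq!}{l!\,(q-2l)!}\,\Theta_{q-2l}\big(\chi^{(l)}H\big)
\]
therefore satisfies $R_kg'=\chi v_q$. Insert it into \eqref{4.2}, use \eqref{6.7} and Lemma \ref{L6.1}, and integrate by parts in $\rho$. Since $\chi$ is arbitrary,
\begin{equation}\label{6.8}
\sum_{0\le2l\le q}\frac{q!}{l!\,(q-2l)!}\,\partial_\rho^lW_{q-2l,k}=c_nr^{n-3}(R_kg_H,v_q)_r=c_nr^{n-3+a-q}(F,v_q)_V.
\end{equation}
Here $F(\omega,\eta)=R_kg_H(r\omega,\eta)$, and we used that $v_q$ has degree $a-q$ in $y$.

By \eqref{6.3} and Lemma \ref{L5.1}, the function $F$ has the two expansions
\[
F=\sum_{s\in J_k}r^{a-s}\widetilde A_{s,k}\,v_s=\sum_{p\in J_k}\lambda_p^{-1}(F,u_p)_V\,u_p.
\]
Comparing the coefficients of $v_s$, we find
\[
r^{a-s}\widetilde A_{s,k}=\sum_{p,q\in J_k}\lambda_p^{-1}\kappa_{p,s}\kappa_{p,q}\,(F,v_q)_V.
\]
Together with \eqref{6.8}, this is \eqref{3.4}.
\end{proof}

In view of \eqref{6.1}, the equations \eqref{6.6} form an algebraic system for the functions $\phi_{\alpha,\beta}$.

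\section{Solution of the system \eqref{6.6}}

The system splits according to the value of $e=s-k=\alpha-\beta$. For $|e|\le M$ with $e\equiv M$, put $\delta_e=(M-|e|)/2$ and
\[
P_e(\mu)=\sum_{l=0}^{\delta_e}\phi_{e_++l,\,e_-+l}\;\mu(\mu-1)\cdots(\mu-l+1).
\]
This is a polynomial of degree at most $\delta_e$ whose coefficients are functions of $\rho$. Formula \eqref{6.1} says that
\begin{equation}\label{7.1}
\mu!\,\psi_{s,k}=P_e(\mu)\qquad\text{for }s-k=e,\quad\mu=\min(s,k),\quad s\le L.
\end{equation}
If $P_e(\mu)=\sum_lp_l\mu^l$, we write $P_e[i_yd]=\sum_lp_l\,i^{\delta_e-l}(i_yd)^l$, with the coefficients standing on the left. By \eqref{2.1}, the representation \eqref{2.2} becomes
\begin{equation}\label{7.2}
g_H=\sum_ei_y^{e_-}P_e[i_yd]\,d^{e_+}H.
\end{equation}

Call a pair $(s,k)$ a {\it node} if $0\le s,k\le M+1$, $k\equiv m$ and $s\equiv b$. Every node satisfies $k\le m$, $s-k\equiv M$ and $|s-k|\le M$. The nodes with $s-k=e$ correspond to the numbers $\mu=\min(s,k)$ such that
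\[
0\le\mu\le2\delta_e+1,\qquad\mu\equiv m-e_-.
\]
There are exactly $\delta_e+1$ of them.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $g=\widehat f$ and $a\ge2\lceil m/2\rceil$. Every node satisfies $s\le L$. Indeed, for odd $m$ we have $M+1\le L$. For even $m$ we have $s\equiv M$, so $s\le M\le L$.

By \eqref{6.6} and \eqref{7.1}, $P_e(\mu)=\mu!\,\Psi_{s,k}$ at all $\delta_e+1$ nodes with $s-k=e$. Substituting Lagrange's interpolation formula for $P_e$ into \eqref{7.2}, we obtain \eqref{3.7}.

For any $H$, formulas \eqref{6.1} and \eqref{6.4} give
\[
\phi_{\alpha,\beta}=\sum_{l=0}^{\min(\alpha,\beta)}\frac{(-1)^l}{l!}\,\psi_{\alpha-l,\beta-l}.
\]
In \eqref{2.2} we have $\alpha\le L$ and $\beta\le M$. Hence \eqref{6.6} applies and yields \eqref{3.8}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (3), and let $|\xi|=1$, $x\perp\xi$. The points $x\pm t\xi$ have the same norm, and $w_r(x+t\xi,\xi)$ is independent of $t$ for each fixed $r$. Hence $t\mapsto f(x+t\xi,\xi)$ is even for odd $m$ and odd for even $m$. This gives (2), which implies (1).

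Assume (1) and let $g=\widehat f$. By Theorem \ref{T1}, only finitely many $g_H$ are nonzero, so $f$ has finite type. Fix $H$. By Lemma \ref{L6.1} and \eqref{6.5}, $\psi_{s,k}=0$ for $s\le L$, $k\equiv m$ and $k\le m$.

We claim that the restriction $k\le m$ can be dropped. Let $s\le L$, $k\equiv m$ and $k>m$. We may assume that $e=s-k$ satisfies $|e|\le M$ and $e\equiv M$. Every node $(s',k')$ with $s'-k'=e$ has $k'\le m<k$, and hence $s'<s\le L$. By \eqref{7.1}, $P_e$ has $\delta_e+1$ zeros. Thus $P_e=0$ and $\psi_{s,k}=0$.

Let $\sigma_\xi$ be the reflection in $\xi^\perp$. The claim and \eqref{6.2} give $g(\sigma_\xi y,\xi)=(-1)^{m+1}g(y,\xi)$. For fixed $\xi$, the reflection commutes with the Fourier transform. Therefore
\begin{equation}\label{7.3}
f(\sigma_\xi x,\xi)=(-1)^{m+1}f(x,\xi).
\end{equation}

Fix $r>0$ and a polynomial field $F$ of rank $m$ that equals $f$ on $|x|=r$. Let $\varepsilon=0$ for odd $m$ and $\varepsilon=1$ for even $m$. For $\xi\ne0$, write $x=x'+t\xi$ with $t=\langle x,\xi\rangle/|\xi|^2$. Then
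\[
F(x,\xi)=\sum_p\frac{t^p}{p!}\,(d^pF)(x',\xi).
\]
If $|x|=r$, then \eqref{7.3} allows us to keep only the terms with $p\equiv\varepsilon$, and $t^2=(r^2-|x'|^2)/|\xi|^2$. Hence $F=\langle x,\xi\rangle^\varepsilon w$ for $|x|=r$, where
\[
w(x,\xi)=|\xi|^{-2\varepsilon}\sum_l\Big(\frac{r^2-|x'|^2}{|\xi|^2}\Big)^l\,\frac{(d^{2l+\varepsilon}F)(x',\xi)}{(2l+\varepsilon)!}.
\]
The function $w$ is homogeneous of degree $m-\varepsilon$ in $\xi$. It depends on $x$ only through $x'$, so $dw=0$. It remains to show that $w$ is a polynomial.

Write $w=Q/|\xi|^{2p}$ with a polynomial $Q$ and the least possible $p\ge0$, and suppose that $p\ge1$. Denote by a dot the complex bilinear product on $\C^n$. The identity
\[
(x\cdot\xi)^\varepsilon Q=(\xi\cdot\xi)^pF
\]
extends from the real sphere to all $x,\xi\in\C^n$ with $x\cdot x=r^2$.

Take any $x,\xi\in\C^n$ with $\xi\cdot\xi=0$ and $x\cdot\xi\ne0$. The line $x+\C\xi$ contains a point $x_0$ with $x_0\cdot x_0=r^2$, and $x_0\cdot\xi=x\cdot\xi\ne0$. Since $dQ=0$, we get $Q(x,\xi)=Q(x_0,\xi)=0$. By continuity, $Q$ vanishes whenever $\xi\cdot\xi=0$. Thus $Q$ is divisible by the irreducible polynomial $\xi\cdot\xi$, contrary to the choice of $p$. This proves (3).
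\end{proof}

\section{Proof of Theorem \ref{T3}}

We first describe, for $n\ge3$, the kernel of an arbitrary finite set of moments in all but finitely many components. Put
\[
Z_p=i_y^p\prod_{k\in K_p}\big(i_yd-(k-p)i\big).
\]

\begin{proposition}\label{P8.1}
Let $n\ge3$, let $K$ be finite and nonempty, and let $H\in\mathcal B$ satisfy $a\ge m+\max K$. A field $g_H$ of the form \eqref{2.2} satisfies $R_kg_H=0$ for all $k\in K$ if and only if
\[
g_H=\sum_{p=0}^mZ_ph_p\qquad\text{with }h_p\in C^\infty\big(\R^n\setminus\{0\};S^{m-p-2|K_p|}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{4.1}, $R_ki_y^p$ is zero for $k<p$ and is a multiple of $R_{k-p}$ for $k\ge p$. Also $R_{k-p}\,i_yd=(k-p)R_{k-p}$. Hence $R_kZ_p=0$ for all $k\in K$.

Conversely, let $R_kg_H=0$ for $k\in K$. Let $e$ be the largest index with $P_e\ne0$, and put $p=e_-$. For $k\in K_p$, the number $s=k+e$ satisfies $0\le s\le\max K+M\le L$. By the choice of $e$, only the term $l=0$ survives in the formula \eqref{6.3} for $\widetilde A_{s,k}$. Hence $\psi_{s,k}=0$, that is, $P_e(k-p)=0$. Therefore
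\[
P_e(\mu)=Q(\mu)\prod_{k\in K_p}(\mu-k+p),\qquad\deg Q\le\delta_e-|K_p|.
\]

Put $h=Q[i_yd]\,d^{e_+}H$, with $\delta_e-|K_p|$ in place of $\delta_e$ in the definition of the bracket. This field has rank $m-p-2|K_p|$. Bring $Z_ph$ to the form \eqref{2.2}, using \eqref{2.1} and the operator identity $d\,\phi=\phi\,d+2\phi'\,i_y$ for $\phi=\phi(\rho)$. Each differentiation of a coefficient lowers $\alpha-\beta$ by two, while the other rearrangements preserve $\alpha-\beta$. Thus $g_H-Z_ph$ has the form \eqref{2.2} with $\alpha-\beta<e$ in all terms. It is still annihilated by $R_k$ for $k\in K$, and we conclude by descending induction on $e$.
\end{proof}

Next we consider the plane. Let $(r,\vartheta)$ be polar coordinates, $E=r\partial_r$ and $y^\perp=(-y_2,y_1)$. A field on $\R^2\setminus\{0\}$ has a unique representation
\begin{equation}\label{8.1}
g(y,\xi)=\sum_{p=0}^m\varphi_p(y)\,\langle y,\xi\rangle^p\langle y^\perp,\xi\rangle^{m-p}.
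\end{equation}
Define polynomials $C_q$ by
\[
\sum_{q\ge0}C_q(z,\zeta)\,t^q=(1+t^2)^{z/2}e^{\zeta\arctan t},\qquad C_q=0\quad(q<0).
\]
Let $\eta=y^\perp/r$. Passing from $y$ to $y+t\eta$ adds $\frac12\log(1+t^2/r^2)$ to $\log r$ and $\arctan(t/r)$ to $\vartheta$. Also
\[
g(y+t\eta,\eta)=\sum_p\varphi_p(y+t\eta)\,t^pr^{m-p}.
\]
Taylor's formula therefore gives
\begin{equation}\label{8.2}
R_kg(y,\pm\eta)=(\pm1)^{m+k}\,k!\,r^{m-k}\sum_{p=0}^mC_{k-p}(E,\partial_\vartheta)\varphi_p.
\end{equation}

Consider the space of smooth functions on $(0,\infty)$ that decrease rapidly at infinity with all derivatives. For every $z\in\C$, the operator $E-z$ is bijective on this space, and
\begin{equation}\label{8.3}
(E-z)^{-1}\varphi(r)=-\int_r^\infty\Big(\frac rt\Big)^z\varphi(t)\,\frac{\mathrm dt}t.
\end{equation}
Hence every nonzero polynomial in $E$ is invertible there.

\begin{proposition}\label{P8.2}
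Let $g\in\mathcal S(\R^2;S^m)$ satisfy $R_kg=0$ for all $k\in K$. If {\rm(A)} holds, then $g=0$. If {\rm(B)} holds, then $g$ has finite type, with a bound $D$ depending only on $m$ and $K$.
\end{proposition}

\begin{proof}
Passing to a subset that satisfies the same condition, we may assume $|K|=m+1$. Put
\[
\Lambda(z,\zeta)=\det\big(C_{k-p}(z,\zeta)\big)_{k\in K,\ 0\le p\le m}.
\]
By \eqref{8.2} and Cramer's rule, $\Lambda(E,\mathbf il)$ annihilates the $l$th Fourier coefficient in $\vartheta$ of each $\varphi_p$. These coefficients therefore vanish unless $\Lambda(\cdot,\mathbf il)$ is the zero polynomial.

Multiplying each entry by $T^{p-k}$ changes the determinant only by a power of $T$. Substituting $t/T$ for $t$ in the generating function, we find that, as $T\to\infty$,
\[
T^{-q}C_q(0,T)\to\frac1{q!},\qquad
T^{-q}C_q(2T^2,\zeta)\to\begin{cases}1/(q/2)!&\text{for even }q,\\0&\text{for odd }q.\end{cases}
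\]
Here $1/q!=0$ for $q<0$. For distinct nonnegative integers $k_0,\dots,k_s$,
\begin{equation}\label{8.4}
\det\Big(\frac1{(k_l-p)!}\Big)_{l,p=0}^s=\frac{\prod_{l<l'}(k_{l'}-k_l)}{k_0!\cdots k_s!}\ne0,
\end{equation}
because $k!/(k-p)!$ is a monic polynomial of degree $p$ in $k$.

The first limit shows that $\Lambda$ is a nonzero polynomial. Hence $\Lambda(\cdot,\mathbf il)=0$ for only finitely many $l$, which proves the second statement.

Under (A), the set $K$ has as many elements of each parity as $\{0,\dots,m\}$. The second limit matrix then splits into two square blocks according to parity. Each block has the form \eqref{8.4} in the variables $\lfloor k/2\rfloor$ and $\lfloor p/2\rfloor$. Hence $\Lambda(\cdot,\zeta)\ne0$ for every $\zeta$, and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
{\it Sufficiency.} We may assume that $K$ is finite. Let $N_m^Kf=0$ and $g=\widehat f$, so that $R_kg=0$ for $k\in K$.

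Assume (A). Restrict both arguments of $g(y,\xi)$ to a two-dimensional linear subspace. The restriction satisfies the same equations, and so vanishes by Proposition \ref{P8.2}. Every pair $(y,\xi)$ lies in such a subspace. Hence $f=0$.

Assume now (B) for $n=2$, or (C) for $n\ge3$. In the first case $g$ has finite type by Proposition \ref{P8.2}. In the second case all ranks $m-p-2|K_p|$ are negative. By Lemma \ref{L6.1} and Proposition \ref{P8.1}, $g_H=0$ for $a\ge m+\max K$. In both cases $f$ has finite type, with a bound independent of $f$.

If $f\in C_0^\infty(U;S^m)$ and $U$ contains no sphere, then $f$ vanishes on a nonempty relatively open subset of every sphere. Being polynomial on that sphere, it vanishes on all of it.

{\it Necessity.} We omit the rank from the notation $I^k$. Restriction to lines and integration by parts give
\begin{equation}\label{8.5}
I^ki=I^k,\qquad I^kd=-kI^{k-1},\qquad I^kd\,i_x=-kI^k.
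\end{equation}
The operators $d$ and $d\,i_x+c\,i$ act on each line as $\partial_t$ and $t\partial_t+c+1$. They are therefore injective on smooth compactly supported fields, and they do not enlarge supports.

Suppose that (A) fails and that $U$ contains a sphere. For $\varepsilon\in\{0,1\}$, let $K^\varepsilon=\{k\in K:k\equiv\varepsilon\}$. The failure of (A) means that $\varepsilon+2|K^\varepsilon|\le m$ for some $\varepsilon$. Choose $\chi\ne0$ with $\chi(|x|^2)\in C_0^\infty(U)$, and put
\[
h=\chi(|x|^2)\,\langle x,\xi\rangle^\varepsilon(x_1\xi_2-x_2\xi_1)^{m-\varepsilon-2|K^\varepsilon|},\qquad
f=\prod_{k'\in K^\varepsilon}(d\,i_x+k'i)\,h.
\]
Then $0\ne f\in C_0^\infty(U;S^m)$ and $I^kf=\prod_{k'\in K^\varepsilon}(k'-k)\,I^kh$. This is zero for $k\in K^\varepsilon$. It is also zero for $k\not\equiv\varepsilon$, because on every line $h$ is $t^\varepsilon$ times an even function of $t$. Taking $U=\R^n$ covers the Schwartz space.

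Suppose that (C) fails, so that $p+2|K_p|\le m$ for some $p$. Take any nonzero $h\in C_0^\infty(U;S^{m-p-2|K_p|})$. The field
\[
f=d^p\prod_{k\in K_p}\big(d\,i_x+(k-p)i\big)h
\]
is nonzero, and $I^kf=0$ for all $k\in K$ by \eqref{8.5}.

Finally, suppose that $n=2$ and $|K|\le m$. The matrix $(C_{k-p})$ has more columns than rows. Hence there are polynomials $Q_0,\dots,Q_m$ in $(z,\zeta)$, not all zero, with $\sum_pC_{k-p}Q_p=0$ for $k\in K$. For $h\in C_0^\infty(U)$, define $\widehat f$ by \eqref{8.1} with $\varphi_p=Q_p(E,\partial_\vartheta)\widehat h$. By \eqref{8.2}, $N_m^Kf=0$.

The map $\widehat h\mapsto\widehat f$ is a nonzero differential operator with polynomial coefficients. So is the map $h\mapsto f$. Hence $f\in C_0^\infty(U;S^m)$, and $f\ne0$ for a suitable $h$.
\end{proof}

\section{Inversion for an arbitrary determining set}\label{S9}

Let $n\ge2$ and let $K$ be finite. Let $\mathcal P$ be an isotypic component of the natural representation of $O(n)$ in $L^2(\Sn;S^m)$. It is finite-dimensional by Frobenius reciprocity, and consists of polynomial fields. After a choice of basis, the $\mathcal P$-component of a field $g$ is a vector function $g_{\mathcal P}(r)$.

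By \eqref{4.3}, the map $\widehat f\mapsto|y|^{2k+1}\widehat{N_m^kf}$ is a differential operator on $\R^n\setminus\{0\}$ that commutes with $O(n)$ and with dilations. It therefore acts on $\mathcal P$-components as $T_k(E)$, where $E=r\partial_r$ and $T_k$ is a matrix polynomial. One computes $T_k(z)$ by inserting the fields $|y|^zu(y/|y|)$, $u\in\mathcal P$, into the right-hand side of \eqref{4.3}. Put
\[
T_k^\dagger(z)=T_k(\bar z)^*,\qquad G=\sum_{k\in K}T_k^\dagger T_k.
\]

\begin{proposition}
Under {\rm(A)}, the polynomial $\det G$ is nonzero for every $\mathcal P$. Under {\rm(B)} for $n=2$, or {\rm(C)} for $n\ge3$, it is nonzero for all but finitely many $\mathcal P$. Whenever it is nonzero, every $f\in\mathcal S(\R^n;S^m)$ satisfies
\begin{equation}\label{9.1}
\widehat f_{\mathcal P}=\big(\det G(E)\big)^{-1}\operatorname{adj}G(E)\sum_{k\in K}T_k^\dagger(E)\Big(|y|^{2k+1}\widehat{N_m^kf}\Big)_{\mathcal P}.
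\end{equation}
Here $\operatorname{adj}$ denotes the adjugate matrix, and the inverse is a constant multiple of a product of operators \eqref{8.3}.
\end{proposition}

\begin{proof}
The sum in \eqref{9.1} equals $G(E)\widehat f_{\mathcal P}$, so the formula is Cramer's rule.

Suppose that $\det G$ vanishes identically. For every real $z$, the matrices $T_k(z)$, $k\in K$, then have a common nonzero null vector. All maximal minors of the stacked matrix therefore vanish identically, and there is a nonzero polynomial vector $Q(z)$ with $T_kQ=0$ for all $k\in K$.

Take $0\ne\chi\in C_0^\infty(0,\infty)$, and let $\widehat f$ have the single component $Q(E)\chi$. Then $f$ is a nonzero Schwartz field, and $\|I_m^kf\|^2=(\widehat{N_m^kf},\widehat f)=0$ for $k\in K$. Under (A), this contradicts Theorem \ref{T3}. In the other two cases, the proof of that theorem shows that $\widehat f$ has finite type with a fixed bound $D$. Polynomial fields of degree at most $D$ on $\Sn$ form a finite-dimensional space, which meets only finitely many $\mathcal P$ nontrivially.
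\end{proof}

Under (A), formula \eqref{9.1} recovers the whole field. In the remaining cases of Theorem \ref{T3}, it recovers $f$ up to a field of finite type. That field is found on each sphere from the vanishing of $f$, as explained after Theorem \ref{T1}.

\end{document}
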